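\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\reg}{reg}
\newcommand\h{\mathfrak{h}}
\newcommand\ev{\mathrm{ev}}
\newcommand\odd{\mathrm{odd}}
\newcommand\alg{\mathrm{alg}}
\newcommand\id{\mathrm{id}}
\newcommand\one{\mathbf{1}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Cc{\mathcal{C}}
\newcommand\Ec{\mathcal{E}}
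\newcommand\Gc{\mathcal{G}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Vc{\mathcal{V}}
\newcommand\Yc{\mathcal{Y}}
\newcommand\Ls{\mathsf{L}}
\newcommand\Hs{\mathsf{H}}
\newcommand\Fb{\mathbf{F}}

\title{A crossed braided category for twisted free super-bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Runkel equipped the untwisted and $\Zb/2\Zb$-twisted representations of free super-bosons with a braided monoidal structure, assuming that the space $\h$ of currents is purely odd. We remove this assumption and admit all twists in $G=O(m,\Rb)\times Sp(2n,\Cb)$, where $m|2n$ is the dimension of $\h$. The twists need not commute, have finite order or be semisimple.

The result is a $G$-crossed braided monoidal category of representations whose ground states form Fr\'echet spaces. Its structure is derived from vertex operators, whose products and iterates are shown to converge and to agree. The group $G$ is maximal: for every larger group of automorphisms of $\h$ the convergence fails.
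\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\h=\h^\ev\oplus\h^\odd$ be a non-zero finite-dimensional complex super-vector space with an even, non-degenerate, super-symmetric form. Every automorphism $g$ of $\h$ has a twisted mode algebra
\begin{equation}\label{eq:modes}
 [a_m,b_n]=\delta_{m+n,0}\,\big((m+N)a,b\big)\ .
\end{equation}
Here $a$ and $b$ lie in the generalised eigenspaces of $g$ for $e^{-2\pi im}$ and $e^{-2\pi in}$, and $e^{-2\pi iN}$ is the unipotent part of $g$ \cite{BS}. For $g=1$ these are the free super-bosons of \cite{Ka}.

For $g=\pm1$, Runkel computed the tensor product which vertex operators define on representations of \eqref{eq:modes}. When $\h$ is purely odd he obtained a braided monoidal category \cite[Thms.\,6.2,\,6.4]{Ru}, the coherence conditions being checked in \cite{DR}. An even direction in $\h$ obstructs his construction, because the square of the twisted module then leaves the category \cite[Rem.\,3.15]{Ru}. Our aim is to treat every $\h$, and as many twists as possible.

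For purely odd $\h$, much has since been learnt from the $C_2$-cofiniteness of the even subalgebra, see \cite{Mc2} and the references there. Crossed braided categories of twisted modules are known for finite groups, if the fixed point algebra has a suitable vertex tensor category \cite{Mc1} or if the vertex operator algebra is strongly rational \cite{Xu}. These results do not cover free bosons. Already for one boson the twisted modules are not $C_1$-cofinite over the $\Zb/2\Zb$-orbifold, and the tensor category of \cite{ALY} omits them. The closest result is due to Mar\'in-Salvador \cite{Ma}, in the unitary setting of conformal nets, where Connes fusion provides a tensor product. He identifies the $\Zb/2\Zb$-twisted and untwisted representations of one boson with a continuous Tambara--Yamagami category, and mentions $O(m)$ as a further direction. That setting excludes symplectic fermions, complex momenta and logarithmic modules, all of which occur here.

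\subsection{The result}

Fix a real form $\h_\Rb$ of $\h^\ev$ on which the form is positive definite, and put
\begin{equation}
 G=O(\h_\Rb)\times Sp(\h^\odd)\ .
\end{equation}
Every finite or compact subgroup of $\Aut(\h)$ is conjugate to a subgroup of $G$. For $g\in G$ let $\Cc_g$ be the category of Fr\'echet modules over the zero modes which obey the growth condition in Definition \ref{def:C}. It contains all finite-dimensional modules. We prove the following.
\begin{itemize}
\item $\Cc=\bigoplus_{g\in G}\Cc_g$ is a $G$-crossed braided monoidal category. The associator is determined by equating the product and the iterate of vertex operators, both of which converge. The braiding is determined by analytic continuation (Theorems \ref{thm:monoidal} and \ref{thm:braided}).
\item For finite-dimensional $A,B,C$, the space $\Hom(A\ast B,C)$ is dense in the space of vertex operators. The two agree whenever the latter is finite-dimensional (Theorem \ref{thm:universal}). For the twists $\pm1$ the tensor product is that of \cite{Ru}, with polynomials on $\h_\Rb$ replaced by test functions (Proposition \ref{prop:fusion}).
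\item The convergence statement is false for every subgroup of $\Aut(\h)$ which strictly contains $G$ (Theorem \ref{thm:maximal}).
\end{itemize}

\subsection{The method}

To a disc with holes and twists we attach a finite-dimensional super-symplectic space $W$ of periods. The Ward identities have exactly one solution, up to a factor, with values in the Schr\"odinger representation of $W$. Gluing solutions gives a solution. The associator is therefore the unique intertwiner of Schr\"odinger representations which matches two such solutions, and the pentagon and hexagons follow from uniqueness. Linear algebra determines this intertwiner up to one scalar for each triple of twists. We do not give a closed formula for that scalar.

Several ingredients are classical. Twist field correlators were expressed through periods in \cite{DFMS,Za}. Describing free field amplitudes as Gaussian vectors annihilated by holomorphic functions is the approach of Segal and Neretin \cite{Se,Ne}, see also \cite{Po}. Deducing coherence from paths in configuration spaces follows \cite{MS,HLZ}.

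\section{Mode algebra and representations}

Koszul signs are left implicit. Tensor products of Fr\'echet spaces are completed projective tensor products, and quotients are taken by the closure of the relations. These two operations commute. Since $G$ preserves $\h^\ev$ and $\h^\odd$, the spaces of modes and periods below split into an even and an odd part, which can be treated separately.

\subsection{Schr\"odinger modules}

Let $\Gc(\Rb^k)$ be the Fr\'echet space of entire functions $\varphi$ on $\Cb^k$ with
\[
 \sup_{|\mathrm{Im}\,x|\le j}e^{j|\mathrm{Re}\,x|}\,|\varphi(x)|<\infty\qquad\text{for all }j\ .
\]
This is a Gelfand--Shilov space of Beurling type. Expansion in Hermite functions identifies it with the space of sequences satisfying $\sup_n e^{j\sqrt{|n|}}|\varphi_n|<\infty$ for all $j$ \cite{La}. Hence it is nuclear and invariant under the Fourier transform. For a Fr\'echet space $A$, the product $\Gc(\Rb^k)\otimes A$ consists of the $A$-valued entire functions with the same decay. In particular $\Gc(\Rb^k)\otimes\Gc(\Rb^l)=\Gc(\Rb^{k+l})$.

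Real linear substitutions preserve $\Gc(\Rb^k)$, and so does multiplication by $e^{iq}$ for a real quadratic form $q$. Thus the metaplectic group acts. It follows that the polynomial multiples of any decaying Gaussian are dense.

Let $W$ be a finite-dimensional super-vector space with an even, non-degenerate, super-antisymmetric form $\omega$. Assume that $\dim W^\odd$ is even, and that $W^\ev$ has a given real form on which $\omega$ is imaginary. A {\em Schr\"odinger module} is a Fr\'echet representation of the relations $[w,w']=\omega(w,w')$ which is isomorphic to $\Gc(\Rb^k)\otimes S$. Here a real basis of $W^\ev$ acts by $x_j$ and $-i\partial_j$, and $S$ is a simple graded Clifford module for $W^\odd$.

\begin{lemma}\label{lem:schr}
\emph{(i)} A Schr\"odinger module $K$ is unique up to isomorphism and parity shift. Its even endomorphisms are scalars.

\noindent\emph{(ii)} If $I\subset\Cb[x_1,\dots,x_k]$ is an ideal of finite codimension, then the quotient of $\Gc(\Rb^{k+l})$ by $I$ is $\Cb[x_1,\dots,x_k]/I\otimes\Gc(\Rb^l)$.

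\noindent\emph{(iii)} If $\Delta\subset W$ is graded and isotropic, and $\Delta^\ev$ is defined over $\Rb$, then $K/\Delta K$ is a Schr\"odinger module for $\Delta^\perp/\Delta$.
\end{lemma}

\begin{proof}
The odd parts are standard facts on spinors. In (i), changes of real Darboux basis are implemented by the metaplectic group. An endomorphism preserves the line of the standard Gaussian, which generates a dense submodule. In (ii) we may take $l=0$. Taylor expansion at the zeros of $I$ maps the quotient onto $\Cb[x]/I$. The quotient is no larger, as polynomial multiples of a Gaussian are dense. For (iii), let $\Delta^\ev$ act by some of the coordinates and use (ii).
\end{proof}

Commuting operators $p_1,\dots,p_k$ on a Fr\'echet space $A$ are called {\em moderate} if they generate a holomorphic representation $t\mapsto e^{it\cdot p}$ of $\Cb^k$ with the following property. For each continuous seminorm $\nu$ there are a continuous seminorm $\nu'$ and a number $j$ such that
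\[
 \nu(e^{it\cdot p}v)\le e^{j|t|}\,\nu'(v)\qquad(t\in\Rb^k,\ v\in A)\ .
\]
This is automatic if $\dim A<\infty$. It holds for multiplication by real linear functions on $\Gc(\Rb^l)\otimes E$, for any Fr\'echet space $E$, and it passes to quotients.

\begin{lemma}\label{lem:moderate}
For moderate $p_j$, the quotient of $\Gc(\Rb^k)\otimes A$ by the images of the $x_j-p_j$ is naturally isomorphic to $A$.
\end{lemma}

\begin{proof}
A Fourier transform turns $x_j-p_j$ into $i\partial/\partial t_j-p_j$. Multiplication by $e^{it\cdot p}$ is an automorphism of $\Gc(\Rb^k)\otimes A$ and turns this into $i\partial/\partial t_j$. Transform back and use Lemma \ref{lem:schr}\,(ii).
\end{proof}

\subsection{Twisted modes and their primitives}

Fix $g\in G$, and let $\h_g$ be its generalised eigenspace for the eigenvalue $1$. The form is non-degenerate on $\h_g$. The nilpotent operator $N$ is skew and vanishes on $\h^\ev$.

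Let $\Ec_g$ be the space of smooth $f:\Rb\to\h$ whose {\em jump} $c(f)=g\,f(\theta+2\pi)-f(\theta)$ is a constant in $\h_g$. Set
\begin{equation}\label{eq:pair}
 \langle f,f'\rangle=\frac1{2\pi i}\Big(\int_0^{2\pi}(df,f')-\big(f(0),c(f')\big)-\tfrac12\big(c(f),c(f')\big)\Big)\ .
\end{equation}
Integration by parts shows that this is super-antisymmetric. Differentiation shows that the base point $0$ can be replaced by any other, so the pairing is invariant under oriented reparametrisations. For a constant $a\in\h_g$ we have
\begin{equation}\label{eq:const}
 \langle a,f\rangle=-\tfrac1{4\pi i}\big((1+g)a,c(f)\big)\ .
\end{equation}

Write $\zeta=e^{i\theta}$. The {\em modes} are the functions $a_m=\zeta^{m+N}a$, with $a$ and $m$ as in \eqref{eq:modes}. They have no jump, and $\langle a_m,b_n\rangle$ is the right hand side of \eqref{eq:modes}. We also need a substitute for $\log\zeta$. Using power series in $N$, define
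\begin{equation}\label{eq:ell}
 u=\Big(\frac{2\pi N}{\sin2\pi N}\Big)^{1/2},\qquad
 \ell(b)=\frac{\zeta^N-u}{N}\,b\quad(b\in\h_g),\qquad\text{so that}\quad a_0=ua+\ell(Na)\ .
\end{equation}

\begin{lemma}\label{lem:ell}
We have $\langle ua,ub\rangle=-(Na,b)$ for $a,b\in\h_g$. The space $\ell(\h_g)$ is isotropic and orthogonal to the non-zero modes, and $c\circ\ell$ is an automorphism of $\h_g$.
\end{lemma}

\begin{proof}
On $\h_g$ we have $g=e^{-2\pi iN}$. Thus \eqref{eq:const} gives
$\langle ua,ub\rangle=-\frac1{4\pi i}((g^{-1}-g)u^2a,b)=-(Na,b)$, and therefore $\langle\ell(Na),\ell(Nb)\rangle=0$. Now $\langle\ell(a),\ell(b)\rangle=(P(N)a,b)$ for a universal power series $P$. The calculation just made is an identity of power series and says $N^2P(N)=0$. So $P=0$. Next, $\langle\ell(b),a_m\rangle$ is the residue of $\zeta^{m-1}(b,a)$, which vanishes for $m\ne0$. Finally, $c\circ\ell=u(1-g)/N$ is invertible.
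\end{proof}

If $f\in\Ec_g$ is holomorphic near the circle, it is therefore uniquely of the form $f=f^\times+\ell(b)+a$, where $f^\times$ is a series of non-zero modes and $a,b\in\h_g$. We call $f$ {\em normalised} if $a=0$.

\subsection{Twisted representations}

\begin{definition}\label{def:C}
An object of $\Cc_g$ is a Fr\'echet super-vector space with a continuous action of the zero modes, $[a_0,b_0]=(Na,b)$ for $a,b\in\h_g$, such that a basis of $\h_g\cap\h_\Rb$ acts by moderate operators. Morphisms are the even continuous intertwiners.
\end{definition}

Order $\Cb$ lexicographically, first by real and then by imaginary part. Let $F_g$ be the Fock space of the non-zero modes, generated by a vacuum which all positive modes annihilate. It is graded by minus the sum of the mode numbers, with finite-dimensional components. We write $F_g'$ for its restricted dual. The twisted representation with ground states $A\in\Cc_g$ is $\Ind(A)=F_g\otimes A$, and $\overline{\Ind}(A)$ is the product of its components.

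Let $\alpha^j,\beta^j$ be homogeneous dual bases of $\h$ consisting of generalised eigenvectors. The operators $L_k=\frac12\sum_{j,m}{:}\beta^j_{k-m}\alpha^j_m{:}$, with a suitable constant added to $L_0$, satisfy the Virasoro relations \cite{BS}. By the dual basis property, for $f$ as above,
\begin{equation}\label{eq:der}
 \text{the derivation }\ b_m\mapsto\langle f,b_m\rangle\ \text{ sends }\ L_k\ \text{ to }\ \zeta^{k+1}\partial_\zeta f\ .
\end{equation}

For estimates we give $F_g$ an inner product. On the even modes it is the usual one, with $a_m^\dagger=\bar a_{-m}$. For the odd modes we declare the ordered monomials in the $\alpha^j_m$ to be orthonormal.

\section{Conformal blocks}\label{sec:blocks}

\subsection{Surfaces and periods}

A {\em surface} $\Sigma$ is a closed round disc $D_0\subset\Cb$ from which the interiors of $n\ge1$ disjoint closed round discs $D_1,\dots,D_n\subset\mathrm{int}\,D_0$ have been removed. It comes with
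\begin{itemize}
\item coordinates $\zeta_i=(z-z_i)/q_i$ such that $D_i=\{|\zeta_i|\le1\}$,
\item a local system $\Ls$ with fibre $\h$ and structure group $G$, and a frame at each point $\zeta_i=1$.
\end{itemize}
In the $i$'th frame, sections of $\Ls$ over $\partial D_i$ become functions with $g_if(\theta+2\pi)=f(\theta)$. This defines the {\em twists} $g_0,\dots,g_n$. If $n=2$ we speak of {\em pants}. We put $s_0=1$ and $s_i=-1$ for $i\ge1$.

A {\em datum} $X=(\eta;f_0,\dots,f_n)$ is a closed smooth $\Ls$-valued one-form together with primitives $f_i\in\Ec_{g_i}$ on the boundary circles. Such primitives exist, and are unique up to constants in $\h_{g_i}$. Let $W(\Sigma)$ be the space of data modulo the exact ones $(df;f|_{\partial D_0},\dots,f|_{\partial D_n})$, where $f$ is a smooth section. For $a\in\h_{g_i}$, let $\iota_i(a)$ be the class with $f_i=a$ and all other entries zero. Define
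\begin{equation}\label{eq:omega}
 \omega(X,X')=-\sum_{i=0}^ns_i\langle f_i,f_i'\rangle-\frac1{2\pi i}\int_\Sigma(\eta\wedge\eta')\ .
\end{equation}
This is imaginary on real data and invariant under isotopies. When the discs move we carry $\Ls$ and the frames along, and identify the spaces $W$.

\begin{lemma}\label{lem:W}
\emph{(i)} The form $\omega$ is well defined and non-degenerate on $W(\Sigma)$. In each parity,
\begin{equation}\label{eq:dimW}
 \dim W(\Sigma)=(n-1)\dim\h+\sum_{i=0}^n\dim\h_{g_i}\ .
\end{equation}
\emph{(ii)} Let $\Sigma$ be obtained by gluing $\Sigma''$ into the $i$'th hole of $\Sigma'$, with matching coordinate and frame. Then $\Delta=\{(\iota_ia,\iota_0a)\}$ is isotropic in $W(\Sigma')\oplus W(\Sigma'')$, and restriction gives an isometry $W(\Sigma)\cong\Delta^\perp/\Delta$.
\end{lemma}

\begin{proof}
(i) Exact data are in the radical by Stokes' theorem. The exact sequence
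\[
 0\to H^0(\Sigma,\Ls)\to\textstyle\bigoplus_i\h_{g_i}\to W\to H^1(\Sigma,\Ls)\to0
\]
gives \eqref{eq:dimW}. Let $W^c$ be the span of the $\iota_i(a)$, and let $W^0=H^1(\Sigma,\partial\Sigma;\Ls)$ be the space of classes without jumps. On $W\times W^0$ the form is a multiple of the Poincar\'e--Lefschetz pairing. Hence $(W^0)^\perp=W^c$, so that $W^c$ contains the radical, and $\dim W^0=\dim W-\dim W^c$. By \eqref{eq:const} we have $(W^c)^\perp=W^0$. The dimension count shows that $W^c$ meets the radical trivially.

(ii) Restrict $\eta$ and use the same primitive on both sides of the cut. The result is defined modulo $\Delta$. The two contributions of the cut to \eqref{eq:omega} cancel. So $\Delta$ is isotropic, and we obtain an isometric map to $\Delta^\perp/\Delta$. It is injective by (i) and surjective by \eqref{eq:dimW}.
\end{proof}

As $\h_g^\odd$ is symplectic, $\dim W^\odd$ is even. Thus $W(\Sigma)$ has Schr\"odinger modules.

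A surface is {\em standard} if all $q_i$ are positive, all $z_i$ are real with $z_1>\dots>z_n$, and the frames agree under transport through the upper half plane. Then $g_0=g_1\cdots g_n$. The standard surfaces with given twists form a convex set.

For a standard surface, $W$ is explicit. Continue the $f_i$ to the upper half of $\Sigma$, and set for $i\ge1$
\[
 c_i=c(f_i),\qquad d_i=f_i-f_0,\qquad b_i=c_i+(1-g_i)d_i,\qquad\tilde b_i=g_1\cdots g_{i-1}b_i\ .
\]
Then $W$ is the space of all $c_i\in\h_{g_i}$ and $d_i\in\h$ with $\sum_i\tilde b_i\in\h_{g_0}$. Represent $\eta$ by a form which is supported near the vertical cuts below the discs and depends only on $\mathrm{Re}\,z$ there. The area integral in \eqref{eq:omega} then vanishes, and the boundary terms give
\begin{equation}\label{eq:explicit}
 4\pi i\,\omega(X,X')=\sum_i\Big(\big(b_i,(1+g_i)d_i'\big)-\big((1+g_i)d_i,c_i'\big)\Big)-\sum_{i<j}\Big((\tilde b_i,\tilde b_j')-(\tilde b_j,\tilde b_i')\Big)\ .
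\end{equation}

\subsection{Ward identities}

Extend $\Ls$ to $\Cb\setminus\{z_1,\dots,z_n\}$. Let $\Oc$ be its space of holomorphic sections with moderate growth at $z_1,\dots,z_n,\infty$, and let $\Oc^1=\Oc\,dz$. We use two facts from \cite{De}. The module $\Oc$ is free over $\Cb[z,(z-z_1)^{-1},\dots,(z-z_n)^{-1}]$, with a holomorphic frame $Y$ as basis, and $\Oc^1/d\Oc=H^1(\Sigma,\Ls)$.

A mode $a_m$ on the $i$'th circle is {\em polar} if $s_im>0$, and {\em regular} if $s_im<0$. For $\eta\in\Oc^1$ let $f_i$ be the normalised primitives. They contain finitely many polar modes. Denote the class of $(\eta;f_0,\dots,f_n)$ by $\per(\eta)\in W$.

Let $K$ be a Schr\"odinger module for $W(\Sigma)$. A {\em block} is a linear map
\[
 \Phi:\ \Fb=F'_{g_0}\otimes F_{g_1}\otimes\dots\otimes F_{g_n}\longrightarrow K\ .
\]
We think of it as an operator with inputs $1,\dots,n$ and output $0$, and call its values matrix elements. A non-zero mode $f$ acts on blocks by composition in the $i$'th slot. We write $f^{(i)}$ for this operator. Zero modes act on $K$, by
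\begin{equation}\label{eq:zero}
 a_0^{(i)}=-s_i\,\iota_i(ua)\ .
\end{equation}
By Lemma \ref{lem:ell}, all modes satisfy $[f^{(i)},f'^{(j)}]=\delta_{ij}s_i\langle f,f'\rangle$. So we have a left action of the mode algebra for $i=0$ and right actions for $i\ge1$. In particular the $L_k^{(i)}$ are defined. The {\em Ward operator} of $\eta\in\Oc^1$ is
\begin{equation}\label{eq:ward}
 R(\eta)=\sum_{i=0}^ns_i\,(f_i^\times)^{(i)}+\per(\eta)\ .
\end{equation}
A block is {\em conformal} if all $R(\eta)$ annihilate it.

\begin{lemma}\label{lem:ward}
The $R(\eta)$ super-commute. Moreover
\[
 R(df)=\sum_is_if^{(i)}\quad(f\in\Oc)\ ,\qquad
 [R(\eta),L_k^{(i)}]=\big(\zeta_i^{k+1}\partial_{\zeta_i}f_i\big)^{(i)}\ .
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:omega} and Lemma \ref{lem:ell}, because the area integral vanishes for holomorphic forms. If $f$ has zero mode part $(a^i)_0$ on the $i$'th circle, the normalised primitive of $df$ is $f-ua^i$. Hence $\per(df)=-\sum_i\iota_i(ua^i)$, which gives the formula for $R(df)$. Finally, $[R(\eta),b_m^{(i)}]=\langle f_i,b_m\rangle$ for every mode. For $m=0$ this holds because $\langle f_i,ub\rangle=\langle f_i,b_0\rangle$ for normalised $f_i$. Now apply \eqref{eq:der}.
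\end{proof}

The equations $R(df)\Phi=0$ are the usual mode exchange relations. We call them the {\em ordinary} Ward identities.

The even zero modes \eqref{eq:zero} span a real isotropic subspace of $W$. We may thus realise $K$ as $\Gc(\Rb^k)\otimes S$ in such a way that they act by multiplication. Let $K^+\supset K$ be the space of all entire $S$-valued functions. Let $\Hs$ be the Hilbert space of square summable linear forms on $\Fb$.

\begin{theorem}\label{thm:blocks}
\emph{(i)} The conformal blocks form a line, also if values in $K^+$ are allowed.

\noindent\emph{(ii)} A conformal block $\Phi$ lies in $K\otimes\Hs$. Its seminorms are bounded in terms of finitely many matrix elements at $x=0$, locally uniformly in $z_0$ and the $q_i$. The map $f\mapsto f^{(i)}\Phi$ is continuous from sections holomorphic near $\partial D_i$ to $K\otimes\Hs$.

\noindent\emph{(iii)} We have $R(\eta)\Phi=0$ for every $\eta$ which is holomorphic in a neighbourhood of $\Sigma$.
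\end{theorem}

The proof is given in Appendix \ref{app}. It also shows that $\Phi=\Phi^\ev\otimes\Phi^\odd$, and that the vacuum matrix element of a non-zero $\Phi^\ev$ is a decaying Gaussian $\gamma$. Put $K^\alg=\Cb[x]\gamma\otimes S$.

Let $U$ be the abstract algebra generated by the $a_0^{(i)}$, subject only to their commutation relations. The ordinary Ward identities make sense for blocks with values in any $U$-module $M$.

\begin{proposition}\label{prop:coinv}
Let $\Phi\ne0$ be conformal. Its matrix elements generate $K^\alg$ over $U$. The map $\lambda\mapsto\lambda\circ\Phi$ is a bijection from $\Hom_U(K^\alg,M)$ to the $M$-valued solutions of the ordinary Ward identities.
\end{proposition}

\begin{proof}
Consider the Heisenberg super-algebra spanned by the modes and the $\ell(b)$ on all circles, with bracket $-\sum_is_i\langle-,-\rangle$. Let $P$ be the module induced from the trivial representation of the regular modes and the $\ell(b)$. The polar modes and the constants span a complement of these, so $P=U\otimes\Fb$ by \eqref{eq:zero}.

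Data with $\eta\in\Oc^1$ act on $P$ through their primitives, with bracket $\omega$. Modulo $\Oc$ these data form $W$, since $\Oc^1/d\Oc=H^1(\Sigma,\Ls)$. Hence $Q=P/\Oc P$ is a $W$-module. By \eqref{eq:ell}, a $U$-linear map $P\to M$ vanishes on $\Oc P$ exactly when its restriction to $\Fb$ solves the ordinary Ward identities. Since the $\ell(b)$ annihilate $1\otimes\Fb$, the tautological map $\Fb\to Q$ is annihilated by all $R(\eta)$. It remains to identify $Q=Q^\ev\otimes Q^\odd$ with $K^\alg$. Note that $Q\neq0$, because $\Phi\ne0$.

By Appendix \ref{app:even}, every even polar part is that of some $\eta$, and the periods of even forms without polar part make up the Lagrangian which annihilates $\gamma$. So the image of the vacuum generates $Q^\ev$ over $W^\ev$ and is annihilated by this Lagrangian. It follows that $Q^\ev$ is the simple module $\Cb[x]\gamma$. The Clifford module $Q^\odd$ has the form $S\otimes E$. By Theorem \ref{thm:blocks}\,(i) its tautological block is $\Phi^\odd\otimes e$ for some $e\in E$. This block generates, so $E=\Cb e$. The same theorem shows that the resulting isomorphism $Q\cong K^\alg$ takes the tautological block to a multiple of $\Phi$.
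\end{proof}

\subsection{Dependence on the insertion points}

A family of conformal blocks is {\em flat} if it is a holomorphic $K\otimes\Hs$-valued function of the $z_i,q_i$, and
\begin{equation}\label{eq:flat}
 q_i\,\partial_{q_i}\Phi=-s_iL_0^{(i)}\Phi\ ,\qquad q_i\,\partial_{z_i}\Phi=-s_iL_{-1}^{(i)}\Phi\qquad(0\le i\le n)\ .
\end{equation}
By Theorem \ref{thm:blocks}\,(i), two nowhere vanishing flat families differ by a locally constant factor.

\begin{proposition}\label{prop:flat}
A non-zero conformal block on pants extends locally to a nowhere vanishing flat family.
\end{proposition}

\begin{proof}
We work with values in $K^+$, where the $e^{tL_0^{(i)}}$ and $e^{tL_{-1}^{(0)}}$ are defined for all $t\in\Cb$. The Ward operators make sense for any $q_i\ne0$ and any $z_0$, as they only involve expansions at the punctures. Change $\zeta_i$ by the flow of $\zeta^{k+1}\partial_\zeta$, where $k=0$, or $k=-1$ and $i=0$. The function $f_i$ changes by a series of modes $\delta$. After normalising again, $R(\eta)$ has changed by $s_i\delta^{(i)}$. By Lemma \ref{lem:ward} this is the effect of conjugating with $\exp(-s_itL_k^{(i)})$.

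Put $y=z_1-z_2$. It follows that conformal blocks are given by
\begin{equation}\label{eq:family}
 \Phi=q_0^{-L_0}\,e^{(z_2-z_0)L_{-1}}\,y^{L_0}\,\Phi^\circ\,\big((q_1/y)^{L_0}\otimes(q_2/y)^{L_0}\big)\ ,
\end{equation}
where $\Phi^\circ$ lies in the line of solutions for the coordinates $\zeta_1=z-1$, $\zeta_0=\zeta_2=z$. We keep $\Phi^\circ$ fixed.

A M\"obius vector field $\xi$ determines a combination $L(\xi)^{(i)}$ of $L^{(i)}_{-1},L^{(i)}_0,L^{(i)}_1$ in each coordinate. By Lemma \ref{lem:ward}, the commutator of $R(\eta)$ with $\sum_is_iL(\xi)^{(i)}$ is $R(d\,\eta(\xi))$. Thus $\mathfrak{sl}_2$ acts on the line of solutions, necessarily by zero. In particular
\[
 L_{-1}^{(0)}\Phi^\circ=\big(L_{-1}^{(1)}+L_{-1}^{(2)}\big)\Phi^\circ\ ,\qquad
 L_0^{(0)}\Phi^\circ=\big(L_0^{(1)}+L_{-1}^{(1)}+L_0^{(2)}\big)\Phi^\circ\ .
\]
Differentiating \eqref{eq:family} now gives \eqref{eq:flat}. The matrix elements are holomorphic for each $x$. An affine map fixes $z_1,z_2$, so the family is locally bounded in $K\otimes\Hs$ by Theorem \ref{thm:blocks}\,(ii). It is therefore holomorphic in that space.
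\end{proof}

\subsection{Gluing}

A {\em model} of $\Sigma$ is a Schr\"odinger module $K$ together with a non-zero even conformal block $\Phi$. Models exist, since we may shift the parity of $K$. Lemma \ref{lem:schr}\,(i) and Theorem \ref{thm:blocks}\,(i) imply:
\begin{equation}\label{eq:unique}
 \text{\em Between two models of the same surface there is exactly one isomorphism.}
\end{equation}

\begin{proposition}\label{prop:glue}
In the situation of Lemma \ref{lem:W}\,(ii), let $(K',\Phi')$ and $(K'',\Phi'')$ be models of $\Sigma'$ and $\Sigma''$. Let $K$ be the quotient of $K'\otimes K''$ by $\Delta$. The sum over intermediate degrees in $\Phi=\Phi'\circ_i\Phi''$ converges absolutely in $K$, and $(K,\Phi)$ is a model of $\Sigma$. Flat families glue to a flat family, which is locally independent of the cut.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:schr} and \ref{lem:W}, $K$ is a Schr\"odinger module for $W(\Sigma)$. Dividing by $\Delta$ identifies the two actions of the zero modes on the cut. Convergence follows from Theorem \ref{thm:blocks}\,(ii) and the Cauchy--Schwarz inequality. For $\eta\in\Oc^1(\Sigma)$, apply Theorem \ref{thm:blocks}\,(iii) on both pieces and add. The modes on the cut cancel, and we are left with $R(\eta)\Phi=0$. The statement on families follows from the product rule, as the terms from the cut in \eqref{eq:flat} have opposite signs.

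It remains to show that $\Phi\ne0$. For the even part, put vacua in all outer slots and evaluate at $x=0$. This evaluation factors through $K$. By Appendix \ref{app:even} the result is the pairing of two Gaussian vectors, which is non-zero by \eqref{eq:gauss}.

For the odd part, suppose that $\Phi=0$. We claim that $\Phi'\circ_i(f_1\cdots f_r\Phi'')=0$ for all modes $f_1,\dots,f_r$ on the cut. Let $Y$ be a frame for $\Sigma$. The Laurent decomposition of $Y^{-1}f_1$ gives $f_1=f'+f''$, with $f'$ holomorphic near $\Sigma'$ and $f''$ holomorphic near $\Sigma''$. The identity $R(df')\Phi'=0$ moves $f'$ to the outer slots of $\Sigma'$. We anticommute $f''$ past $f_2\cdots f_r$ and move it to the outer slots of $\Sigma''$ in the same way. The claim follows by induction on $r$.

Polynomials in the non-zero odd modes are weakly dense in the bounded operators on the Hilbert completion of their Fock space. So the tensor product of any matrix element of $\Phi'$ with any matrix element of $\Phi''$ vanishes in $K$, also after acting with zero modes. By Proposition \ref{prop:coinv} these elements span $K'\otimes K''$. This contradicts $K\ne0$.
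\end{proof}

\section{Vertex operators and the tensor product functor}

For $g_1,g_2\in G$ choose a model $(K_{g_1,g_2},\Phi_\Sigma)$ of one standard pair of pants with these twists. Extend it to a flat family on all standard pants by Proposition \ref{prop:flat}. By \eqref{eq:unique} the choice does not matter.

\begin{definition}
For $A\in\Cc_{g_1}$ and $B\in\Cc_{g_2}$, let $A\ast B$ be the quotient of $K_{g_1,g_2}\otimes A\otimes B$ in which the $a_0^{(1)}$ and $a_0^{(2)}$ are identified with the zero modes of $A$ and $B$. It is an object of $\Cc_{g_1g_2}$ through the $a_0^{(0)}$.
\end{definition}

Indeed, the real zero modes act by multiplication with real linear functions, and so are moderate.

\begin{definition}
A {\em vertex operator} from $A,B$ to $C$ on standard pants is an even linear map $V:\Ind(A)\otimes\Ind(B)\to\overline{\Ind}(C)$, continuous in each degree, such that
\[
 f\circ V=V\circ(f\otimes\id+\id\otimes f)\qquad\text{for all }f\in\Oc\ .
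\]
Here $f$ is expanded in $\zeta_0$, $\zeta_1$ and $\zeta_2$, respectively. A vertex operator {\em at} $x>0$ is defined in the same way, with $\zeta_1=z-x$ and $\zeta_0=\zeta_2=z$.
\end{definition}

For finite-dimensional modules the two notions are related by the invertible operators in \eqref{eq:family}. For the twists $\pm1$, the functions $az^m$ and $az^m\sqrt{z-x}$ give the exchange relations of \cite[Def.\,3.1]{Ru}. The block $\Phi_\Sigma$ defines a vertex operator
\[
 \Yc_\Sigma=\Phi_\Sigma\otimes\id_{A\otimes B}:\ \Ind(A)\otimes\Ind(B)\to\overline{\Ind}(A\ast B)\ .
\]

\begin{theorem}\label{thm:universal}
Let $A,B,C$ be finite-dimensional. The map $\varphi\mapsto\varphi\circ\Yc_\Sigma$ embeds $\Hom(A\ast B,C)$ in the space of vertex operators. The image is dense with respect to convergence of matrix elements. In particular the map is bijective if the space of vertex operators is finite-dimensional. This is always so if $\h$ is purely odd, or if $g_1,g_2\in\{\pm1\}$.
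\end{theorem}

\begin{proof}
Let $M$ be the $U$-module of all linear maps $A\otimes B\to C$. Morphisms $A\ast B\to C$ are the continuous even $U$-linear maps $K\to M$. By Proposition \ref{prop:coinv}, vertex operators are the even $U$-linear maps $K^\alg\to M$.

Choose coordinates $x=(x',x'')$, with $x''\in\Rb^l$, such that the even zero modes span the linear functions of $x'$. There is an ideal $I\subset\Cb[x']$ of finite codimension on whose multiples all these maps vanish. Put $E=\Cb[x']/I\otimes S$. By Lemma \ref{lem:schr}\,(ii), the inclusion $K^\alg\subset K$ becomes modulo $I$ the map
\[
 E\otimes\Cb[x'']\longrightarrow E\otimes\Gc(\Rb^l)
\]
given by multiplication with $\gamma$. Modulo $I$, the ratio $\gamma(x',x'')/\gamma(0,x'')$ and its inverse grow at most exponentially in $x''$. The ratio thus defines a $U$-linear automorphism of the right hand side, and can be removed. As $U$ acts on $E$ only, the map in the theorem is the identity of $\Hom_U(E,M)$ tensored with the restriction
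\[
 \Gc(\Rb^l)'\longrightarrow\big(\Cb[x'']\,\gamma(0,x'')\big)^*\ .
\]
This is injective with dense image. If $\h$ is purely odd, then $l=0$. The same is true for the twists $\pm1$, by the next proof.
\end{proof}

Put $\Gc(\h)=\Gc(\h_\Rb)\otimes\Lambda(\h^\odd)$, with $\h$ acting by multiplication.

\begin{proposition}\label{prop:fusion}
\emph{(i)} Suppose that $g_i$ acts trivially on $\h_{g_i}$ for $i=1,2$. Up to a parity shift, the space underlying $A\ast B$ is $\Gc(\Rb^{r^\ev})\otimes\Lambda(\Cb^{r^\odd})\otimes A\otimes B$, where in each parity
\[
 2r=\dim\h+\dim\h_{g_1g_2}-\dim\h_{g_1}-\dim\h_{g_2}\ .
\]
\emph{(ii)} For the twists $\pm1$ we have
\[
\begin{array}{cc|ll}
 A&B&A\ast B&\\\hline
 \Cc_1&\Cc_1&A\otimes B&\in\Cc_1\ ,\ \text{with $\h$ acting on both factors,}\\
 \Cc_{\pm1}&\Cc_{\mp1}&A\otimes B&\in\Cc_{-1}\ ,\\
 \Cc_{-1}&\Cc_{-1}&\Gc(\h)\otimes A\otimes B&\in\Cc_1\ .
\end{array}
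\]
\end{proposition}

\begin{proof}
(i) The input zero modes span an isotropic subspace $\Delta\cong\h_{g_1}\oplus\h_{g_2}$ of $W$. So $K$ is the product of a space of functions, on which $\Delta$ acts by the coordinates, and a Schr\"odinger module for $\Delta^\perp/\Delta$. Use Lemma \ref{lem:moderate} and \eqref{eq:dimW}.

(ii) By \eqref{eq:dimW}, all zero modes together span a Lagrangian of $W$. The only relation among them is $a_0^{(0)}=a_0^{(1)}+a_0^{(2)}$ in the untwisted case. Thus $K$ is $\Gc(\h)\otimes\Gc(\h)$ in that case and $\Gc(\h)$ in the others, up to parity. By partial fractions, the elements of $\Oc$ have arbitrary polar parts. So the vacuum matrix element, which is even, generates $K^\alg$ over $U$. This fixes the parity, and Lemma \ref{lem:moderate} gives the table.
\end{proof}

Part (ii) is the table of \cite[Thm.\,3.13]{Ru}, with $\Gc(\h)$ in place of $U(\h)$. The two spaces coincide for purely odd $\h$.

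\begin{example}
Let $\h=\Cb^{2|0}$, and let $g$ be a rotation of order three. There are no zero modes for $g$ or $g^2$. Write $T_g$ and $T_{g^2}$ for the one-dimensional even objects. Then $T_g\ast T_g=\Gc(\Rb)\otimes T_{g^2}$, so the fusion multiplicity is infinite.
\end{example}

\section{Crossed braided monoidal category}

\subsection{Associator and pentagon identity}

\begin{theorem}\label{thm:monoidal}
Let $A,B,C\in\Cc$ be homogeneous. Cut a standard surface with three holes into standard pants $\Sigma_1,\Sigma_2$ along a circle around $D_2\cup D_3$, and into standard pants $\Sigma_3,\Sigma_4$ along a circle around $D_1\cup D_2$. There is a unique isomorphism $\alpha_{A,B,C}:A\ast(B\ast C)\to(A\ast B)\ast C$ with
\begin{equation}\label{eq:assoc}
 \alpha_{A,B,C}\circ\Yc_{\Sigma_1}\circ(\id\otimes\Yc_{\Sigma_2})=\Yc_{\Sigma_3}\circ(\Yc_{\Sigma_4}\otimes\id)\ .
\end{equation}
Both sides converge absolutely, and $\alpha$ does not depend on the surface or on the cuts. With $\ast$, $\alpha$ and the trivial module $\one\in\Cc_1$, the category $\Cc$ is monoidal.
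\end{theorem}

\begin{proof}
Fix twists $g_1,\dots,g_n$ and a bracketing $t$ of $n$ letters. Every standard surface can be cut into standard pants according to $t$, and the possible cuts form a convex set. Proposition \ref{prop:glue} thus gives a flat family of models $(K_t,\Phi_t)$ on the standard surfaces. The product of $A_1,\dots,A_n$ bracketed by $t$ is the quotient of $K_t\otimes A_1\otimes\dots\otimes A_n$ which identifies the input zero modes.

By \eqref{eq:unique}, for each surface there is a unique isomorphism $(K_t,\Phi_t)\to(K_{t'},\Phi_{t'})$. It does not depend on the surface, because both families are flat. It commutes with $W$, and in particular with all zero modes. For $n=3$ it induces a natural isomorphism $\alpha$ satisfying \eqref{eq:assoc}. This equation determines $\alpha$, since $K_t^\alg$ is dense in $K_t$.

For $n=4$, each of the five arrows of the pentagon is induced by gluing the isomorphism for $n=3$ to the identity of one more pair of pants. It is thus induced by an isomorphism of models. The pentagon commutes by \eqref{eq:unique}.

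For the unit it suffices to show that $\one\ast\one\cong\one$, and that $\one\ast-$ and $-\ast\one$ are equivalences \cite[Def.\,2.1.1]{EGNO}. The first statement is part of Proposition \ref{prop:fusion}. Inserting $\one$ in the hole $i$ divides $K$ by $\Delta=\iota_i(\h)$. Filling in that hole gives an annulus, with twist $g$ say, which we deform to a concentric one. Restriction of data maps its space of periods to $\Delta^\perp/\Delta$. This map is isometric by Stokes' theorem and bijective by \eqref{eq:dimW}. So both functors are given by tensoring, over the zero modes, with a Schr\"odinger module of the annulus.

In its even part, the two actions of the zero modes agree and span a Lagrangian. By Lemma \ref{lem:moderate} this part gives the identity functor. In the odd part, consider the classes of data pulled back from the circle, so that $f_0=f_1$. They are isotropic and have arbitrary jumps, so they form a Lagrangian. It contains all $\iota_0(a)+\iota_1(a)$. It is complementary to $\iota_0(\h_g^\odd)$, as one sees by continuing $f_0$ and $f_1$ along a radius and taking their difference. The spinor annihilated by this Lagrangian therefore generates $S$ freely under the $a_0^{(0)}$, and $a_0^{(0)}$ and $a_0^{(1)}$ agree on it. Hence $S$ is the regular bimodule, up to a parity shift. Both functors are equivalences.
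\end{proof}

\begin{corollary}\label{cor:conv}
Let $0<x<1$. Let $V$ and $V'$ be composable vertex operators at $1$ and at $x$ between finite-dimensional objects of $\Cc$, both taken from finite-dimensional spaces of vertex operators. Then the matrix elements of $V\circ(\id\otimes V')$ converge absolutely.
\end{corollary}

\begin{proof}
Take small discs around $1,x,0$, a large outer disc centred at $0$, and a cut $|z|=r$ with $x<r<1$. After rescaling with the operators $q_i^{\pm L_0}$, both vertex operators come from morphisms by Theorem \ref{thm:universal}. The factors $r^{\pm L_0}$ cancel. Now apply Theorem \ref{thm:monoidal}.
\end{proof}

\subsection{Braiding and hexagon identities}

For $k\in G$ and $A\in\Cc_g$, let ${}^kA\in\Cc_{kgk^{-1}}$ be the space $A$ with $(ka)_0$ acting as $a_0$ did. Changing a frame of a surface by $k$ replaces $f_i$ by $kf_i$, and conjugates $g_i$ by $k$. The map $f\mapsto kf$ identifies the two Fock spaces, so that models are taken to models. If all frames are changed by $k$, a standard surface stays standard. Hence \eqref{eq:unique} gives natural isomorphisms
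\[
 J_k:\ {}^kA\ast{}^kB\longrightarrow{}^k(A\ast B)\ .
\]

Next take standard pants with twists $g,g'$ and small holes. Exchange the holes by moving $D_1$ counter-clockwise over $D_2$, keeping the $q_i$ positive. The path along which the frame of $D_2$ is tied to the upper half plane is dragged counter-clockwise around $D_1$. If we change that frame by $g$ and renumber the holes, we obtain standard pants with twists $gg'g^{-1},g$. Continue the model $(K_{g,g'},\Phi)$ as a flat family along this motion. By \eqref{eq:unique} we get an isomorphism $K_{g,g'}\to K_{gg'g^{-1},g}$. Together with the flip of $A$ and $B$ it induces
\[
 c_{A,B}:\ A\ast B\longrightarrow{}^gB\ast A\qquad(A\in\Cc_g,\ B\in\Cc_{g'})\ .
\]
Thus $c$ takes the analytic continuation of the vertex operator for $A,B$ to the vertex operator for ${}^gB,A$. This is the prescription of \cite[Prop.\,4.2]{Ru}.

A $G$-crossed braiding \cite{Tu}, \cite[Sect.\,8.24]{EGNO} requires three things. The $J_k$ must make the action of $G$ monoidal, $c$ must be equivariant, and two hexagons must commute. With $\alpha$ and $J$ suppressed, the hexagons are
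\begin{equation}\label{eq:hex}
 c_{A,B\ast C}=(\id\ast c_{A,C})\circ(c_{A,B}\ast\id)\ ,\qquad
 c_{A\ast B,C}=(c_{A,{}^{g'}\!C}\ast\id)\circ(\id\ast c_{B,C})\ .
\end{equation}

\begin{theorem}\label{thm:braided}
For every $\h$, the data $\ast,\alpha,J,c$ make $\Cc=\bigoplus_{g\in G}\Cc_g$ a $G$-crossed braided monoidal category.
\end{theorem}

\begin{proof}
Changes of frame commute with gluing and with flat continuation. Consider the compatibility of $J_k$ with $\alpha$, that of $J_k$ and $J_l$ with $J_{kl}$, and the equivariance of $c$. In each case the two sides are induced by isomorphisms between the same two models. They agree by \eqref{eq:unique}.

For the hexagons, call a surface with three holes {\em decomposable} if some round circle cuts it into two pairs of pants. By Propositions \ref{prop:flat} and \ref{prop:glue}, a model of such a surface extends locally to a flat family, and the extension is unique. Models can therefore be continued along paths of decomposable surfaces. The result depends only on the homotopy class of the path among such paths.

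Each arrow of a hexagon continues a glued model along a path, renumbers holes, changes frames, and then applies an isomorphism of models. For $\alpha$ and $J$ the path stays among the standard surfaces. For $c\ast\id$ and $\id\ast c$ it is the exchange in the inner pants. For the left hand sides of \eqref{eq:hex} it is the exchange in the outer pants, with the inner pants moved rigidly.

The two sides of a hexagon trace out the same braid, so the paths of the centres $(z_1,z_2,z_3)$ are homotopic. Shrinking the holes and enlarging $D_0$ preserves decomposability. By compactness we can do so until the whole homotopy consists of decomposable surfaces. Indeed, let $\delta$ be the distance of a closest pair of centres. If all holes have radius less than $\delta/6$, the circle of radius $2\delta/3$ about the midpoint of that pair is a cut.

Both sides therefore continue the initial model to the same model. The changes of frame agree too, since the outer frame is kept and the final surface is standard. Now \eqref{eq:unique} gives \eqref{eq:hex}.
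\end{proof}

In particular, for every subgroup $\Gamma\subset G$, the equivariantisation of $\bigoplus_{g\in\Gamma}\Cc_g$ is a braided monoidal category \cite[Sect.\,8.24]{EGNO}.

\section{Two applications}

\subsection{The twists $\pm1$}

Let $\h$ be purely odd. The finite-dimensional objects of $\Cc_1\oplus\Cc_{-1}$ and their tensor product are those of \cite{Ru}. Equation \eqref{eq:assoc} is the exact associativity condition formulated in \cite[Rem.\,5.1]{Ru}. (We do not rederive the closed expressions for $\alpha$ listed there.) The element $-1\in G$ acts on Fock spaces and on $W$ by parity. Since the blocks are even, \eqref{eq:unique} shows that $J_{-1}$ is induced by the parity involution of $K$. So parity trivialises the action of $-1$ monoidally and turns $c$ into a braiding, as in \cite[Sect.\,6.3]{Ru}.

Now let $\h$ be arbitrary, and let $T=\Cb^{1|0}\in\Cc_{-1}$. Both $T\ast(T\ast T)$ and $(T\ast T)\ast T$ are copies of $\Gc(\h)$. On each of them, $a\in\h$ acts through the inner bracket, by multiplication. Call these operators $a^{(23)}$ and $a^{(12)}$. They are given by the elements of $W$ with $(d_1,d_2,d_3)=(0,a,a)$ and $(a,a,0)$. If we identify the two spaces by $\alpha$, then \eqref{eq:explicit} gives
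\[
 [a^{(12)},b^{(23)}]=\tfrac1{\pi i}\,(a,b)\ .
\]
So $\alpha_{T,T,T}$ is a Fourier transform in all even and odd variables, up to a constant and quadratic phases. For one boson its kernel is $e^{-\pi ipp'}$. The Berezin integral of \cite[Sect.\,5.4]{Ru} and the Fourier transform of \cite{Ma} are the odd and the even form of this relation.

\subsection{Maximality of $G$}

The definitions of modes, Fock spaces and vertex operators make sense for all semisimple $g\in\Aut(\h)$. One may thus ask whether the above results hold for a larger group. If $\dim\h^\ev\le1$, then $G$ is all of $\Aut(\h)$. Otherwise the answer is negative.

\begin{theorem}\label{thm:maximal}
Let $G\subsetneq\Gamma\subset\Aut(\h)$ be a group, and let $0<x<1$. There are a semisimple $g\in\Gamma$ and one-dimensional modules $T_\pm$ with twists $g^{\pm1}$ such that the following holds. The spaces of vertex operators $V$ from $T_+,\one$ to $T_+$ at $1$, and $V'$ from $T_+,T_-$ to $\one$ at $x$, are one-dimensional. For non-zero $V$ and $V'$, the ground state matrix element of $V\circ(\id\otimes V')$ diverges. Thus Corollary \ref{cor:conv} fails for $\Gamma$.
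\end{theorem}

\begin{proof}
By the polar decomposition of $O(\h^\ev)$, the group $\Gamma$ contains $e^{iX}$ for some real antisymmetric $X\ne0$. Choose an invariant plane in $\h_\Rb$ on which $X\ne0$. Let $\sigma\in G$ be the reflection along a vector of that plane. Then $e^{iX}\sigma e^{-iX}\sigma$ equals $e^{2iX}$ on the plane and is trivial on its orthogonal complement.

Let $e^\pm$ be a complex conjugate isotropic basis of the complexified plane, with $(e^+,e^-)=1$. Taking powers and multiplying by the rotation through $\pi$, we find $g\in\Gamma$ with
\[
 g\,e^\pm=e^{\mp2\pi i\lambda}e^\pm\ ,\qquad\mathrm{Re}\,\lambda=\tfrac12\ ,\qquad\mu:=\tfrac12\lambda(1-\lambda)=\tfrac12|\lambda|^2\ge1/x\ ,
\]
which is trivial on the complement. Let the zero modes act trivially on $T_\pm$.

For both $V$ and $V'$, the elements of $\Oc$ have arbitrary polar parts. Those without polar part are the constants in the complement, which act by zero. Hence each vertex operator is freely determined by its ground state matrix element, which we take to be $1$. The complement contributes a factor $1$ to the product, and we ignore it.

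Let $v(x)\in\overline{\Ind}(\one)$ be the image of the ground states under $V'$. It is characterised by being annihilated by the expansions at infinity of
\[
 e^+z^j(1-x/z)^\lambda\quad\text{and}\quad e^-z^j(1-x/z)^{1-\lambda}\qquad(j\ge1)\ .
\]
Its component of degree $d$ is $x^dv_d$, with $v_d$ independent of $x$. Likewise, put ground states in the two twisted slots of $V$. The resulting linear form on $\Ind(\one)$ is characterised by vanishing on the images of the expansions at zero of
\[
 e^-z^{-j}(1-z)^{1-\lambda}\quad\text{and}\quad e^+z^{-j}(1-z)^{\lambda}\qquad(j\ge1)\ .
\]
Since $\bar\lambda=1-\lambda$, these operators are the adjoints of the previous ones at $x=1$, for the positive inner product with $(e^\pm_m)^\dagger=e^\mp_{-m}$. The matrix element in question is therefore $\sum_dx^d\|v_d\|^2$.

The two equations with $j=1$ show that the projection of $v(1)$ to the polynomials in $e^\pm_{-1}$ is $\exp(\mu\,e^+_{-1}e^-_{-1})$. So $\|v_{2k}\|^2\ge\mu^{2k}$. The series is at least $\sum_k(\mu x)^{2k}=\infty$.
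\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:blocks}}\label{app}

It is enough to treat purely even and purely odd $\h$. Part (iii) follows from (ii), because by Runge's theorem $Y^{-1}\eta/dz$ is a uniform limit near $\Sigma$ of rational functions with poles at the punctures.

Let $\Pc$ be the span of the polar modes on all circles. Write $\pol(\eta)\in\Pc$ and $\reg(\eta)$ for the polar and regular parts of the normalised primitives. Let $\Vc$ be the extension of the holomorphic bundle of $\Ls$ to the sphere whose local sections are series of regular and zero modes. At each puncture it has a frame with exponents $0\le m<1$. The non-zero exponents are symmetric under $m\mapsto1-m$, so
\[
 \deg\Vc=-\tfrac12\sum_i(\dim\h-\dim\h_{g_i})\ .
\]
Twist $\Vc$ by the bundle of logarithmic one-forms, which has degree $n-1$. The kernel and cokernel of $\pol:\Oc^1\to\Pc$ are $H^0$ and $H^1$ of the result. Riemann--Roch and \eqref{eq:dimW} give
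\begin{equation}\label{eq:index}
 \mathrm{index}(\pol)=\deg\Vc+n\dim\h=\tfrac12\dim W\ .
\end{equation}

\subsection{Even part}\label{app:even}

We use the standard facts on Gaussian vectors, see \cite{Ne}. The exponential $e_Z$ of a quadratic form with symmetric matrix $Z/2$ lies in the bosonic Hilbert Fock space if and only if $Z$ is Hilbert--Schmidt and $\|Z\|<1$. In that case
\begin{equation}\label{eq:gauss}
 (e_Z|e_{Z'})=\det(1-Z^*Z')^{-1/2}\ \ne0\ .
\end{equation}

Split $W=W_+\oplus W_-$ into the annihilation and creation operators of the Hermite basis. Then $L^2(\Rb^k)\otimes\Hs$, completed as a Hilbert space, is a Fock space with annihilation operators $\Pc\oplus W_+$. Write $R(\eta)=v+v'$. The annihilation part $v$ consists of $\pol(\eta)$ and $\per(\eta)_+$, and the creation part $v'$ of $\reg(\eta)$ and $\per(\eta)_-$. Evaluating \eqref{eq:omega} on the normalised datum of $\eta$ and its complex conjugate gives a form of the area theorem:
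\begin{equation}\label{eq:area}
 \|v\|^2-\|v'\|^2=E(\eta):=\frac1\pi\int_\Sigma|\eta/dz|^2\,d^2z\ .
\end{equation}
So $\eta\mapsto v$ is injective. By \eqref{eq:index} it has index zero, and hence it is a bijection $\Oc^1\to\Pc\oplus W_+$. Define $Z$ by $v'=-Zv$. It is symmetric, because the Ward operators commute.

Choose $\rho>1$ such that the collars $1\le|\zeta_i|^{-s_i}\le\rho$ are disjoint and lie in $\Sigma$. Let $T$ multiply a mode $a_m$ by $\rho^{|m|}$. Integrating over the collars only, we find for some $\varepsilon>0$
\[
 E(\eta)\ \ge\ \varepsilon\|\pol(\eta)\|^2+\|T\reg(\eta)\|^2-\|\reg(\eta)\|^2\ .
\]
Moreover, $\per(\eta)$ can be computed from contour integrals in the interior of $\Sigma$, so $\|\per(\eta)\|^2\le CE(\eta)$. Together these bounds give $\|v\|^2\le C'E(\eta)$. By \eqref{eq:area} this means $\|Z\|^2\le1-1/C'$. The collar estimate and \eqref{eq:area} also give $\|T\reg(\eta)\|\le\|v\|$. As $T^{-1}$ is Hilbert--Schmidt and $W$ is finite-dimensional, $Z$ is Hilbert--Schmidt. All constants are locally uniform.

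Thus $e_Z$ solves the Ward identities. It lies in the domain of $t^{\mathcal N}$, where $\mathcal N$ is the number operator and $t>1$ satisfies $t^2\|Z\|<1$. By the Hermite description of $\Gc$ it lies in $K\otimes\Hs$. Creation and annihilation operators are bounded relative to $\mathcal N$, so the continuity in (ii) follows as well.

We have seen that $\pol$ is surjective and that its kernel has dimension $k$. By \eqref{eq:area} the periods of this kernel form a positive Lagrangian. It annihilates a decaying Gaussian $\gamma$ and is complementary to the multiplication operators. Regard a $K^+$-valued block as a power series in $x$ and the Fock variables. Then the Ward identities express each partial derivative of the block as a linear function times the block. So every solution is its constant term times the exponential of a fixed quadratic form. This proves uniqueness. The constant term of $e_Z$ is locally bounded away from zero, since $\|Z\|$ stays away from $1$. This gives the bound in (ii).

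\subsection{Odd part}

Let $p$ be a polar mode at the $i$'th puncture, and write $dp=Yr\,dz$ there. Let $r_-$ be the principal part of $r$, or its polynomial part if $i=0$. Put $\sigma(p)=Yr_-dz\in\Oc^1$. Then $\pol(\sigma p)-p$ lies in a finite-dimensional space $\Pc'$ which does not depend on $p$. We take $\Pc'$ to be the span of all polar modes with $|\mathrm{Re}\,m|$ below some bound.

Choose $\rho>1$ close to $1$. Express $r_-$ by Cauchy's formula on the circle $|\zeta_i|^{-s_i}=\rho$. For $p=\alpha^j_m$ this gives $\sigma(p)=O(|m|\rho^{-|m|})$, uniformly on the part of $\Sigma$ where $|\zeta_l|^{-s_l}\ge\rho^2$ for all $l$. The same bound holds for $\per(\sigma p)$ and for $\pol(\sigma p)-p$. The coefficient of a regular mode with mode number $m'$ is $O(|m|\rho^{-|m|-2|m'|})$.

Regard blocks as series in Grassmann variables $\theta_1,\theta_2,\dots$, one for each polar basis mode outside $\Pc'$, in order of increasing $|\mathrm{Re}\,m|$. The coefficients lie in the finite-dimensional space $S'=\Hom(\Lambda\Pc',S)$. Take linear combinations of modes with the same $i$ and $m$. The operators $R(\sigma p)$ for $p$ outside $\Pc'$ then become
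\[
 R_j=\frac\partial{\partial\theta_j}-\sum_lA_{jl}\theta_l-\beta_j\ ,\qquad|A_{jl}|\le C\varepsilon^{j+l}\ ,\quad\|\beta_j\|\le C\varepsilon^j\ ,
\]
where $\varepsilon<1$ and $\beta_j$ acts on $S'$. The constants are locally uniform.

The $R_j$ anticommute. So they have a unique common solution $\Phi$ for each constant term $\Phi_0\in S'$. Let $\Phi_j$ be obtained from $\Phi$ by setting $\theta_l=0$ for $l>j$. Then
\[
 \Phi_j=\Phi_{j-1}+\theta_j\Big(\sum_{l<j}A_{jl}\theta_l+\beta_j\Big)\Phi_{j-1}\ .
\]
Multiplication by $\theta_l$ has norm one, so $\|\Phi\|\le\|\Phi_0\|\prod_j(1+C'\varepsilon^j)<\infty$. Odd modes are bounded operators of norm $O(1+|m|)$. This gives (ii).

The remaining Ward identities are those for the forms in $\pol^{-1}(\Pc')$. By \eqref{eq:index} this space has dimension $\dim\Pc'+\frac12\dim W$. Its Ward operators preserve the solutions of the $R_j$. They act on $\Phi_0$ through their components in $\Pc'\oplus\Pc'^*\oplus W$, for which $S'$ is the spinor module. These components span an isotropic subspace.

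Suppose that the component of $R(\eta)$ vanishes. Then $R(\eta)$ is linear in the $\theta_l$ and anticommutes with all $R_j$, so it is zero. Thus the primitives of $\eta$ have neither non-zero modes nor jumps, and $\eta=0$. The isotropic subspace is therefore Lagrangian. It annihilates exactly one line in $S'$, which proves (i).\qed

\end{document}
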